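# Symmetric two-counter machines: a short proof of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-counter machine is symmetric if each of its updates may also be applied with the two counters exchanged. Jaros, Kamiński, Kądziołka and Lasota recently showed that reachability is decidable for such machines, even with arbitrary zero-tests. We give a short proof of their theorem, by showing that the set of configurations reachable from any source is semilinear. We import only two classical facts: reachability sets of 2-VASS are semilinear, and Presburger arithmetic is decidable. The argument needs no linear path schemes, no Parikh images and no fixpoint computations.

## 1 Introduction

Two counters that can be incremented, decremented and compared with zero suffice to simulate a Turing machine [8]. The usual way to recover decidability is to limit the zero-tests. Jaros, Kamiński, Kądziołka and Lasota [4] discovered that one may keep all zero-tests and constrain the updates instead.

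**Symmetric counter machines.** An update adds an integer vector to the pair of counters. A nondeterministic machine is *symmetric* if, whenever it can pass from one state to another by adding $(w_1,w_2)$, it can also do so by adding $(w_2,w_1)$. Nothing is required of zero-tests.

**Contribution.** We give a simpler proof of the main result of [4].

**Theorem 1** ([4]). *There is an algorithm that, given a symmetric 2-counter machine and configurations $s$ and $t$, decides whether $t$ is reachable from $s$.*

We deduce it from a structural property that is not stated in [4].

**Theorem 2.** *In a symmetric 2-counter machine, the set of configurations reachable from any given configuration is semilinear.*

The proof in [4], the only earlier one we know of, cuts a run into segments between zero-tests and sorts them by how much they change the counter value. It then has three main parts:

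- a pumping lemma for all segments with a large increase, proved from the linear path schemes of [1] by an induction over the slopes of cycles;
- a one-counter simulation of the segments with a small change, followed by Parikh's theorem;
- two nested fixpoint computations that assemble the segments.

Two observations let us avoid most of this work.

First, we do not relate the way a segment can be pumped to the change it makes. A segment that starts and ends on the same axis then needs no analysis. A segment that changes axis and avoids a finite box must cross the diagonal far from both axes, where every short cycle can be fired. This replaces the path schemes and the induction by a direct choice of at most two cycles.

Second, we compute no sets of configurations. It is enough to know that the reachability set is semilinear, because it can then be guessed as an invariant. This replaces the other two parts by a pigeonhole argument on a shortest run.

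**Open questions.** Our argument gives no bound on running time, so it does not recover the elementary bound obtained by a separate analysis in [4, Section 9]. It also leaves open the questions of [4] on the exact complexity, on three or more counters, and on semilinearity of the binary reachability relation.

**Outline.** Section 2 gives the definitions and the two imported facts. The proof then proceeds top-down. Section 3 derives both theorems from a bound on the number of segments in a run. Section 4 derives this bound from a pumping lemma. Section 5 proves the pumping lemma, and is the only place where symmetry is used.

**Related research.** We use no lemma of [4], but we owe several ideas to that paper. These are cutting runs where a counter is zero, pumping the source or target of a segment, and two ways of obtaining an effect parallel to an axis. One way combines a cycle with its transpose. The other combines an increasing cycle with a later decreasing one (see Cases 2 and 3 in [4, Section 6]). Cycles were combined with their permuted copies earlier, for symmetric VASS, by Kamiński and Lasota [5].

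Deciding reachability by enumerating runs and semilinear invariants is the method Leroux [6] used for vector addition systems. For machines with one tested counter, Leroux and Sutre [7] split runs into boundedly many pieces and shift loops along an axis. Section 4 uses the same shifting idea. Our types of segments are also akin to the diagonal and horizontal relations of Finkel, Leroux and Sutre [2].

## 2 Symmetric counter machines

A *2-counter machine* (2-CM) has a finite set $Q$ of states and a finite set of transitions. A *configuration* $q(\mathbf v)$ consists of a state $q$ and a vector $\mathbf v\in\mathbb N^2$. Transitions are of two kinds.

- An *update* $(p,\mathbf w,q)$, with *effect* $\mathbf w\in\mathbb Z^2$, allows the step $p(\mathbf v)\to q(\mathbf v+\mathbf w)$ whenever $\mathbf v+\mathbf w\in\mathbb N^2$.
- A *zero-test* $(p,i,q)$, with $i\in\{1,2\}$, allows the step $p(\mathbf v)\to q(\mathbf v)$ whenever the $i$-th entry of $\mathbf v$ is $0$.

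The machine is *symmetric* if with every update $(p,(w_1,w_2),q)$ it contains its *transpose* $(p,(w_2,w_1),q)$. A *2-VASS* is a 2-CM without zero-tests, not necessarily symmetric.

A *run* is a finite, possibly empty, sequence of consecutive steps. We write $c\to^* c'$, and call $c'$ *reachable* from $c$, if some run leads from $c$ to $c'$. For $c=q(\mathbf v)$ we write $c+\mathbf u$ for $q(\mathbf v+\mathbf u)$. Updates are *monotone*: a run made of updates remains a run when a vector $\mathbf u\in\mathbb N^2$ is added to all its configurations.

**Semilinear sets.** A set of configurations is *linear* if it has the form
$$\{\,q(\mathbf b+k_1\mathbf p_1+\dots+k_n\mathbf p_n)\mid k_1,\dots,k_n\in\mathbb N\,\}$$
for a state $q$, a *base* $\mathbf b\in\mathbb N^2$ and *periods* $\mathbf p_1,\dots,\mathbf p_n\in\mathbb N^2$. It is *semilinear* if it is a finite union of linear sets. We rely on the following two results.

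**Fact 3** (Hopcroft and Pansiot [3]). *In a 2-VASS, the set of configurations reachable from any given configuration is semilinear.*

**Fact 4** (Presburger [9]). *The first-order theory of $(\mathbb N,0,1,+)$ is decidable.*

## 3 Outline of decidability proof

Fix a symmetric 2-CM with state set $Q$, and a source configuration $s$. Let $R$ be the set of configurations reachable from $s$.

**Decomposing a run into segments.** A *segment* is a run that consists either of updates only (possibly none) or of a single zero-test. Runs from $s$ may need arbitrarily many segments. Boundedly many suffice if we may start from a suitable larger set.

**Lemma 5.** *There are a semilinear set $S\subseteq R$ and a number $m$ such that every element of $R$ is reachable from some element of $S$ by a concatenation of at most $m$ segments.*

The lemma asserts only that $S$ exists. We never need to compute it.

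**Proof of Theorem 2.** For a set $X$ of configurations, let $\mathrm{post}(X)$ be the set of targets of segments that start in $X$. As segments may be empty, Lemma 5 gives $R=\mathrm{post}^m(S)$. Since $\mathrm{post}$ commutes with unions, it suffices to show that $\mathrm{post}(X)$ is semilinear when $X$ is linear, say with state $q$ and base $\mathbf b$.

Consider a zero-test $(q,i,q')$. If the $i$-th entry of $\mathbf b$ is nonzero, the test applies to no element of $X$. Otherwise its image is the linear set with state $q'$, base $\mathbf b$, and those periods of $X$ whose $i$-th entry is zero.

For segments made of updates, delete all zero-tests from the machine. Add a fresh state $q_0$, a loop $(q_0,\mathbf p,q_0)$ for each period $\mathbf p$ of $X$, and the update $(q_0,(0,0),q)$. The targets in question are exactly the configurations with state in $Q$ that are reachable from $q_0(\mathbf b)$ in this 2-VASS. They form a semilinear set by Fact 3. ∎

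**Proof of Theorem 1.** Run two searches in parallel. The first enumerates runs, looking for one from $s$ to $t$. The second enumerates descriptions of semilinear sets $I$, looking for one that contains $s$, omits $t$, and is closed under steps. These three conditions translate directly into sentences of Presburger arithmetic, so they can be checked by Fact 4.

If $t$ is reachable from $s$, the first search succeeds and no such $I$ exists. If not, the first search never succeeds, and the second does, because $I=R$ qualifies by Theorem 2. ∎

## 4 Bounding the number of segments: Proof of Lemma 5

An *axis configuration* is one in which exactly one counter is nonzero. The content of this counter is its *value*. For an axis configuration $c$ and $n\in\mathbb N$, let $c\oplus n$ be the result of increasing its value by $n$:
$$q(a,0)\oplus n=q(a+n,0),\qquad q(0,a)\oplus n=q(0,a+n).$$
All that we need from symmetry is contained in the next lemma.

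**Lemma 6** (Segment pumping). *There are integers $C,D\ge1$ with the following property. Call a configuration* small *if both its counters are at most $C$. If a segment leads from an axis configuration $c$ to an axis configuration $c'$ and contains no small configuration, then at least one of the following holds:*

- *(i) $c\oplus kD\to^* c'\oplus kD$ for all $k\in\mathbb N$;*
- *(ii) $c\to^* c'\oplus kD$ for all $k\in\mathbb N$;*
- *(iii) for every $k\in\mathbb N$, we have $c\oplus \ell D\to^* c'\oplus kD$ for all sufficiently large $\ell\in\mathbb N$.*

**Remark 7.** The three types arise, respectively, from a loop with effect $(-1,1)$, $(-1,2)$ or $(-2,1)$, taken together with its transpose.

**Tame and wild classes.** Fix $C$ and $D$ as in Lemma 6. Two axis configurations are in the same *class* if they have the same state, the same nonzero counter, and values congruent modulo $D$. There are $2|Q|D$ classes.

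Call a class *tame* if its intersection with $R$ is semilinear, and *wild* otherwise. Finite and cofinite subsets of a class are semilinear. Hence a wild class has infinitely many members in $R$, and infinitely many outside $R$.

**Proof of Lemma 5.** Let $S$ consist of $s$, the small elements of $R$, and the elements of $R$ that lie in tame classes. There are finitely many small configurations and finitely many classes, so $S$ is semilinear.

Given $t\in R$, take a shortest run $\rho$ from an element of $S$ to $t$. All configurations of $\rho$ belong to $R$. By minimality they are pairwise distinct, and only the first belongs to $S$. So none of the later ones is small or lies in a tame class.

Let $c_1,\dots,c_n$ be the axis configurations of $\rho$ in order, not counting the first configuration of $\rho$. No step of $\rho$ ends with counters $(0,0)$, so every zero-test in $\rho$ joins two axis configurations. Therefore $c_1,\dots,c_n$ cut $\rho$ into $n+1$ segments. We show in two steps that the $c_i$ lie in pairwise distinct classes. This proves the lemma with $m=2|Q|D+1$.

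*Step 1: for $1\le i<n$, the segment from $c_i$ to $c_{i+1}$ satisfies (i).* Lemma 6 applies to this segment. If (ii) holds, then $c_{i+1}\oplus kD\in R$ for all $k$. The same follows from (iii), because the class of $c_i$ is wild and so $c_i\oplus\ell D\in R$ for arbitrarily large $\ell$. In both cases only finitely many members of the class of $c_{i+1}$ lie outside $R$. This is impossible, as that class is wild.

*Step 2: no class occurs twice.* Suppose that $c_i$ and $c_j$, with $i<j$, lie in the same class. They are distinct, so their values are $a$ and $a+h$ for some integer $h\ne0$. Composing the runs given by Step 1, we obtain
$$c_i\oplus kD\to^* c_j\oplus kD\qquad\text{for all }k\in\mathbb N.$$
Let $X\subseteq\mathbb N$ be the set of values of the elements of $R$ in this class. Every $x\in X$ with $x\ge a$ has the form $a+kD$, so
$$x\in X\ \text{ and }\ x\ge a\quad\Longrightarrow\quad x+h\in X.$$
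Along each residue class modulo $|h|$, the characteristic function of $X$ is thus eventually nondecreasing if $h>0$, and eventually nonincreasing if $h<0$. In either case it is eventually constant. So $X$ is a finite union of singletons and arithmetic progressions, and the class of $c_i$ is tame. This is a contradiction. ∎

## 5 Segment pumping: Proof of Lemma 6

Choose an integer $N\ge1$ that bounds the absolute values of the entries of all updates, and put
$$L=|Q|\cdot N,\qquad C=2L^2+7L,\qquad D=(L^3)!\,.$$
We denote the two counters by $x$ and $y$, and use the following terms.

- A *cycle at* a configuration $q(\mathbf v)$ is a sequence of updates forming a path from $q$ to $q$ in the state graph. Its *effect* is the sum of their effects.
- A cycle is *short* if it has at most $|Q|$ updates. Every prefix of a short cycle changes each counter by at most $L$.
- The *transpose* $\bar\gamma$ of a cycle $\gamma$ is obtained by transposing each update. By symmetry it is again a cycle of the machine, with the same states and length. Its effect has the two entries exchanged.
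- A configuration is *deep* if both its counters are at least $2L^2$.

Two standard observations allow us to find cycles and to insert them.

**Claim 8.** *Let $f$ be one of the linear functions $\pm x$, $\pm y$, $y-x$. Suppose that $f$ grows by more than $2L$ from the start to the end of a run made of updates. Then at some configuration of this run there is a short cycle whose effect $\mathbf w$ satisfies $f(\mathbf w)>0$.*

*Proof.* Take the sequence of updates of the run. While it has length at least $|Q|$, some state repeats among the first $|Q|+1$, and we delete the resulting short cycle. What remains in the end contributes at most $2L$ to $f$. So some deleted cycle contributes a positive amount, and it starts in a state visited by the run. ∎

**Claim 9.** *Let $d$ be deep, and let $\gamma$ be a concatenation of at most $2L$ short cycles at $d$, with effect $\mathbf w$. If $j\in\mathbb N$ and both $\mathbf u$ and $\mathbf u+j\mathbf w$ lie in $\mathbb N^2$, then $d+\mathbf u\to^* d+\mathbf u+j\mathbf w$.*

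*Proof.* No prefix of $\gamma$ lowers a counter by more than $2L^2$. So $\gamma$ can be fired from $d+\mathbf v$ for every $\mathbf v\in\mathbb N^2$. By convexity, $\mathbf u+i\mathbf w\in\mathbb N^2$ for $0\le i\le j$, so we can fire $\gamma$ $j$ times. ∎

**Proof of Lemma 6.** Suppose first that the same counter is nonzero in $c$ and $c'$. The segment does not test this counter, so we may add $kD$ to it throughout, and (i) holds.

Otherwise the segment consists of updates. Renaming the counters if necessary, we have $c=p(a,0)$ and $c'=q(0,b)$ with $a,b>C$. We replay the segment with a *surplus* $\mathbf u\in\mathbb N^2$ added to the counters. Monotonicity carries the surplus along the segment, and Claim 9 lets us change it at deep configurations. Call a cycle *mixed* if its effect has one positive and one negative entry.

**Case 1: There is a mixed short cycle $\gamma$ at some deep configuration of the segment.** Transposing $\gamma$ if necessary, let its effect be $(-\alpha,\beta)$ with $1\le\alpha,\beta\le L$. Then $\bar\gamma$ has effect $(\beta,-\alpha)$. Let $k\in\mathbb N$.

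- If $\alpha=\beta$, iterating $\gamma$ turns the surplus $(kD,0)$ into $(0,kD)$. This gives (i).
- If $\alpha<\beta$, the cycle $\gamma^\beta\bar\gamma^\alpha$ has effect $(0,\beta^2-\alpha^2)$. As $\beta^2-\alpha^2$ divides $D$, iterating it turns the surplus $(0,0)$ into $(0,kD)$. This gives (ii).
- If $\alpha>\beta$, let $\ell\ge k\alpha$. Firing $\gamma$ exactly $kD/\beta$ times turns the surplus $(\ell D,0)$ into $(r,kD)$, where $r=(\ell\beta-k\alpha)D/\beta\ge0$. As $\beta(\alpha^2-\beta^2)$ divides $D$, the number $r$ is a multiple of $\alpha^2-\beta^2$. The cycle $\gamma^\alpha\bar\gamma^\beta$ has effect $(\beta^2-\alpha^2,0)$, so iterating it turns $(r,kD)$ into $(0,kD)$. This gives (iii).

**Case 2: No short cycle at a deep configuration of the segment is mixed.** We find a cycle that raises the counters and a later one that lowers them, such that their effects are not both parallel to the diagonal.

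Along the segment, $y-x$ goes from $-a<0$ to $b>2L$, changing by at most $2L$ per step. Consider the first configuration with $y-x>2L$, and the last one before it with $y-x\le0$. On the infix between these two, endpoints included, $|y-x|\le4L$ holds and $y-x$ grows by more than $2L$. By Claim 8, at some configuration $d$ of this infix there is a short cycle $\gamma$ whose effect has unequal entries. Since $d$ is not small, both its counters exceed $C-4L=2L^2+3L$.

Now take the longest infix around $d$ that consists of deep configurations. Neither $c$ nor $c'$ is deep, so each end of this infix is adjacent to a configuration that is not deep. Each end therefore has a counter below $2L^2+L$. Thus some counter rises by more than $2L$ from the start of the infix to $d$, and some counter falls by more than $2L$ from $d$ to its end. Claim 8 gives

- a short cycle $\gamma_1$ whose effect has a positive entry, at a deep configuration no later than $d$;
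- a short cycle $\gamma_2$ whose effect has a negative entry, at a deep configuration no earlier than $d$.

The effect of $\gamma$ is nonzero, so $\gamma$ itself can serve as $\gamma_1$ or as $\gamma_2$. We may therefore assume that one of these two cycles has an effect with unequal entries.

Neither cycle is mixed. After transposing them as needed, the effects of $\gamma_1$ and $\gamma_2$ are
$$(\alpha,\beta)\quad\text{and}\quad(-\beta',-\alpha'),\qquad\text{where } 0\le\alpha\le\beta\le L,\quad 0\le\alpha'\le\beta'\le L.$$
Here $\beta,\beta'>0$, and at least one of $\alpha<\beta$ and $\alpha'<\beta'$ holds. So $e=\beta\beta'-\alpha\alpha'$ satisfies $1\le e\le L^2$, and $e$ divides $D$.

Given $k\in\mathbb N$, put $j=kD/e$ and replay the segment with initial surplus $(0,0)$. Fire $\gamma_1$ exactly $j\beta'$ times at its configuration, and afterwards fire $\gamma_2$ exactly $j\alpha$ times at its configuration. The surplus becomes first $j\beta'(\alpha,\beta)$ and then
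$$j\beta'(\alpha,\beta)-j\alpha(\beta',\alpha')=(0,je)=(0,kD).$$
Both vectors lie in $\mathbb N^2$, so Claim 9 permits both insertions. This gives (ii). ∎
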